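\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[font=footnotesize]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pro}{\mathrm{pro}}
\newcommand{\polylog}{\,\mathrm{polylog}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\ton}{\mathrm{on}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\RBGS}{\textsc{Red-Blue-Green Separation}}
\newcommand{\BTSP}{\textsc{Bicolored Noncrossing Traveling Salesman Tours}}

\title{A Short Proof of the Approximation Schemes for\\ Red-Blue-Green Separation and Bicolored\\ Noncrossing Euclidean Traveling Salesman Tours}
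\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dross, Fleszar, W\k{e}grzycki and Zych-Pawlewicz (SODA 2023) gave randomized $(1+\eps)$-approximation schemes with running time $2^{\Oh(1/\eps)}n\polylog(n)$ for two problems in the plane: visiting two classes of points with two noncrossing tours, and separating three classes of points with two noncrossing polygons.

We give one short, self-contained proof of both results. The patching lemma for two curves follows from a single rewiring of at most six neighboring strands. The portals are placed by a single rule, under which a longer gap before a portal buys more bits for its position. The same dynamic program then solves both problems, and it needs no rounding of the input to be justified in advance.
\end{abstract}

\section{Introduction}

Picture a meadow with three kinds of plants, to be kept apart by two closed fences. Or picture two circular railway lines, each with its own stations, in a country without bridges. In both cases we want two closed curves of small total length that do not meet. This constraint is what makes the problems delicate, because a local change to one curve can cut the other in two.

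Dross, Fleszar, W\k{e}grzycki and Zych-Pawlewicz~\cite{DFWZ} found efficient approximation schemes for both problems. This paper reproves these two results, their Theorems~1.1 and~1.2, with the same guarantees and a simpler argument.

\paragraph*{Red-Blue-Green Separation}
The input of \RBGS{} is a set of $n$ terminals in the plane, each red, blue or green. Two disjoint Jordan curves divide the plane into three regions, and each region has to contain one color class. The total length is to be minimized. For two colors and one curve, the problem is NP-hard~\cite{ER}, and Arora and Chang~\cite{AC} gave an approximation scheme with running time $n(\log n)^{\Oh(1/\eps)}$.

\begin{restatable}[\cite{DFWZ}]{theorem}{thmSep}\label{thm:sep}
There is a randomized $(1+\eps)$-approximation scheme for Euclidean \RBGS{} that runs in time $2^{\Oh(1/\eps)}n\polylog(n)$.
\end{restatable}

\paragraph*{Noncrossing Tours}
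In \BTSP{}, the terminals are red or blue. We look for two disjoint closed curves of least total length, one through the red terminals and one through the blue ones.

\begin{restatable}[\cite{DFWZ}]{theorem}{thmTours}\label{thm:tours}
There is a randomized $(1+\eps)$-approximation scheme for Euclidean \BTSP{} that runs in time $2^{\Oh(1/\eps)}n\polylog(n)$.
\end{restatable}

As observed in~\cite{DFWZ}, known lower bounds~\cite{KNW,ER} make the dependence on $\eps$ in both theorems optimal under Gap-ETH. We do not revisit these bounds, nor the results of~\cite{DFWZ} on plane graphs and NP-hardness.

\paragraph*{More Related Work}
Our algorithm, like that of~\cite{DFWZ}, follows Arora's method of random dissections, portals and patching~\cite{Arora}. The dependence $2^{\Oh(1/\eps)}$ for a single tour is due to Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}; M\"omke and Zhou~\cite{MZ} later made the running time linear in $n$. Bereg et al.~\cite{Bereg} treated two noncrossing Steiner trees. For more tours, there is a $(5/3+\eps)$-approximation for three colors~\cite{BDFZ} and a $(k+\eps)$-approximation for $k$ colors~\cite{BH}. We know of no proof of the two theorems other than the original one.

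\paragraph*{Overview of the Paper}
Section~\ref{sec:tech} describes the ideas and where they come from, and Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:patch} proves the patching lemma. Section~\ref{sec:tours} contains the structure theorem and the algorithm, and Section~\ref{sec:sep} reads off the result on separation. No lemma from the papers above is used as a black box.

\section{Our Techniques}\label{sec:tech}

\subparagraph*{Patching for noncrossing polygons}
A patching lemma reduces the number of crossings with a segment to a constant, at a cost proportional to the length of the segment. The proof in~\cite{DFWZ} treats all crossings at once. It first applies Arora's lemma to each color. It then splits the two curves into many pairs of curves, keeps track of how these are nested, and merges them again along interfaces. In our proof there are exactly two curves after every step.

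\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Our Insight:} Three strands of one closed curve can be rewired into one strand in one of two mirror-image ways. When two curves run side by side, planarity forces the same way to be right for both.}}
\end{center}

So any seven neighboring crossings can be replaced by fewer. We sweep along the segment, carry a bundle of at most six strands, and rewire whenever a seventh joins it.

Reducing passes by a local move is not new. For one curve the move is folklore. Bereg et al.~\cite{Bereg} reduce four alternating passes of two trees through a portal to two, and van Goethem et al.~\cite{Painter} do the same for two connected regions. Our move is a counterpart of theirs for closed curves, which must not branch.

\subparagraph*{Portals}
In~\cite{KNW} and~\cite{DFWZ}, the crossings on a boundary are moved to a uniform grid whose spacing depends on their number, and a separate case handles boundaries with very few crossings. The cost is converted into a charge per crossing by the Cauchy--Schwarz inequality, and the portal sets are counted by estimating a sum of binomial coefficients.

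We keep the idea of~\cite{KNW} of charging each crossing according to its distance from the previous one, and we arrive at essentially their charge. However, we use this distance to place the portal itself. The boundary is divided into $r\approx 1/\eps$ slots, and a portal that comes $g$ slots after the previous portal gets $g$ bits of precision. The gaps add up to at most $r$, so the count is immediate, and the charge can be read off for each crossing separately.

\subparagraph*{One algorithm for both problems}
Each terminal only prescribes whether it lies inside, on or outside each curve. Our dynamic program meets these prescriptions up to a distance of one grid cell, so its base case consists of straight chords. The patching lemma repairs the remaining error. This replaces the two perturbation arguments and the inner dynamic program for the base case in~\cite{DFWZ}.

\section{Preliminaries}\label{sec:prelim}

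\paragraph*{Geometric Setting.}
A \emph{pair} $\Gamma=(\gamma_1,\gamma_2)$ consists of two disjoint simple closed polygons. We say that $\gamma_i$ has \emph{color} $i$, and we write $\wt(\Gamma)$ for the total length. The \emph{type} of a point is $(t_1,t_2)$, where $t_i\in\{\tin,\ton,\tout\}$ is its position relative to $\gamma_i$.

An \emph{instance} consists of $n$ distinct terminals, divided into nonempty classes. Each class has its \emph{allowed} types. We need three kinds of instances.
\begin{itemize}[nosep]
\item[(T)] \emph{Tours:} two classes, which allow the types with $t_1=\ton$ and with $t_2=\ton$, respectively.
\item[(S)] \emph{Side by side:} three classes, which allow $(\tin,\tout)$, $(\tout,\tin)$ and $(\tout,\tout)$, respectively.
\item[(N)] \emph{Nested:} three classes, which allow $(\tin,\tin)$, $(\tout,\tin)$ and $(\tout,\tout)$, respectively.
\end{itemize}
A pair is \emph{feasible} if every terminal has an allowed type, and $\opt$ is the infimum of the lengths of feasible pairs.

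Nothing is lost by considering only simple polygons. Given two disjoint closed curves of finite length, inscribe fine polygons through the terminals that they visit. Perturb them until all self-intersections are transversal double points away from the terminals. Then resolve each double point by the local reconnection that keeps the polygon in one piece. This adds arbitrarily little length and preserves the parity of the winding number around every terminal off the curve.

The infimum need not be attained, and the output required in~\cite[Definition~3.1]{DFWZ} is a number approximating it. Accordingly, we compute a number that is always at least $\opt$ and, with probability at least $1/2$, at most $(1+\eps)\opt$. Arithmetic operations, including rounding and square roots, take unit time. Logarithms have base $2$, and $0<\eps<1$.

\subsection{Useful Tools}

\paragraph*{Boxes and sliding.}
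We keep pairs in general position with respect to the finitely many segments that we use. That is, a pair meets such a segment in finitely many points, called \emph{crossings}, and changes sides at each of them. Newly drawn pieces are tacitly perturbed to maintain this.

Let $S$ be a segment, drawn horizontally, whose endpoints are not on $\Gamma$. A \emph{box} around $S$ is a thin rectangle with midline $S$. We take it so thin that $\Gamma$ meets it in one \emph{strand} per crossing, which runs straight from the top side to the crossing and then straight to the bottom side.

Redrawing a pair inside a box does not change the type of any point outside the box. Indeed, whether such a point is inside $\gamma_i$ can be decided by counting intersections along a path to infinity that avoids the box.

To \emph{slide} the crossings, choose new positions for them in the interior of $S$, in the same order. Redraw each strand straight from its top end to the new position and then straight to its bottom end. The strands stay disjoint, because their order is the same at the top, in the middle and at the bottom. Moving a crossing by a distance $t$ costs at most $2t$.

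\paragraph*{Dissection.}
Let $L\ge4$ be a power of two, and move the origin to a uniformly random point $\mathbf a\in[0,L)^2$. The \emph{roots} are those squares of the grid of side length $L$ that contain a terminal. Starting from the roots, we halve every \emph{cell} that contains a terminal and is not a unit square. Squares are halved by a vertical segment, and the resulting rectangles by a horizontal one. The halving segment, without its endpoints, is the \emph{cut} of the cell. Cells that are not halved are \emph{leaves}. When assigning terminals to cells, we regard cells as half-open.

There are $\Oh(n\log L)$ cells, all with integer corners. The cuts are pairwise disjoint and have lengths $\ell\in\{1,2,4,\dots,L\}$. A cut of length $\ell$ lies on a line of the grid of side length $\ell/2$. Each side of a cell runs along the cut of an ancestor or along the border of its root.

\section{Patching Procedure}\label{sec:patch}

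\begin{lemma}[Patching]\label{lem:patch}
Let $\Gamma$ be a pair, $S$ an open segment, and $Q$ a set of six points of $S$. We can redraw $\Gamma$ inside an arbitrarily thin box around a closed subsegment of $S$ so that the new pair meets $S$ only in $Q$ and is longer by at most $25|S|$.
\end{lemma}

We first show how to remove some of the crossings.

\begin{lemma}[Rewiring]\label{lem:rewire}
Let a pair cross a segment $S$ exactly seven times and avoid its endpoints. It can be redrawn inside any box around $S$, at cost $\Oh(|S|)$, into a pair with fewer crossings.
\end{lemma}

\begin{proof}
We may take the box to have height at most $|S|$, and we will draw at most six arcs of length $\Oh(|S|)$ in it. Write $a^+$ and $a^-$ for the top and bottom ends of a strand $a$.

Suppose that a polygon $\gamma$ meets a box in exactly three strands $a,b,c$, from left to right. The rest of $\gamma$ consists of three \emph{outer arcs}, which match up the six ends. Consider the matchings
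\[
M=\{a^+b^+,\ b^-c^-,\ c^+a^-\}\qquad\text{and}\qquad M'=\{a^-b^-,\ b^+c^+,\ c^-a^+\}.
\]
Reflection in $S$ exchanges them, and their union is the single cycle $a^+b^+c^+a^-b^-c^-$. The gaps next to the strands lie alternately inside and outside $\gamma$, so we can orient $\gamma$ to go up along $a$ and $c$ and down along $b$. If it visits the strands in the cyclic order $a,b,c$, the outer arcs form $M$. Otherwise they form $M'$. Therefore, if we replace the strands by disjoint arcs that form the \emph{other} matching, we again get one simple polygon. Only one of these arcs needs to cross $S$.

If three consecutive crossings have the same color, we shrink the box to contain only their strands, make this replacement, and are done.

Assume that there are no such three. Also, no crossing has two neighbors of the other color, since these neighbors would lie on different sides of one polygon while being joined by the other. So the color sequence consists of runs of length two, except that the first and last run may have length one. Up to swapping the colors, six consecutive crossings therefore have the colors $1,2,2,1,1,2$. Shrink the box to their strands and number these from $1$ to $6$. Then $\gamma_1$ has the strands $1,4,5$, and $\gamma_2$ has the strands $2,3,6$.

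After a reflection, the outer arcs of $\gamma_1$ form its matching $M$, so one of them is $1^+4^+$. If the outer arcs of $\gamma_2$ formed its matching $M'$, one of them would be $3^+6^+$. This is impossible: the two arcs would be disjoint and lie outside the box, while their ends alternate on its boundary. So both polygons use $M$, and we replace their strands according to $M'$:
\[
1^-4^-,\ \ 4^+5^+,\ \ 5^-1^+\quad\text{for }\gamma_1,\qquad\qquad
2^-3^-,\ \ 3^+6^+,\ \ 6^-2^+\quad\text{for }\gamma_2.
\]
These six arcs can be drawn disjointly, with only two crossings of $S$; see Fig.~\ref{fig:rewire}.
\end{proof}

\begin{figure}[ht]
\centering
\newcommand{\outerarcs}{%
  \fill[gray!12] (0.5,-1) rectangle (6.5,1);
  \draw[gray,dotted,thick] (0.5,0)--(6.5,0);
  \node[left] at (0.5,0) {$S$};
  \draw[red,thick] (1,1)--(1,1.6)--(4,1.6)--(4,1);
  \draw[red,thick] (4,-1)--(4,-1.3)--(5,-1.3)--(5,-1);
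  \draw[red,thick] (5,1)--(5,1.6)--(7.3,1.6)--(7.3,-2.2)--(1,-2.2)--(1,-1);
  \draw[blue,thick] (2,1)--(2,1.3)--(3,1.3)--(3,1);
  \draw[blue,thick] (3,-1)--(3,-1.6)--(6,-1.6)--(6,-1);
  \draw[blue,thick] (6,1)--(6,1.3)--(6.9,1.3)--(6.9,-1.9)--(2,-1.9)--(2,-1);
  \foreach \x in {1,...,6} \node at (\x,1.95) {\footnotesize $\x$};
}
\begin{tikzpicture}[scale=0.78]
\outerarcs
\foreach \x in {1,4,5} \draw[red,very thick] (\x,-1)--(\x,1);
\foreach \x in {2,3,6} \draw[blue,very thick] (\x,-1)--(\x,1);
\draw[->,thick] (7.8,0)--(8.8,0);
\begin{scope}[xshift=9.3cm]
\outerarcs
\draw[red,very thick] (4,1)--(4,0.75)--(5,0.75)--(5,1);
\draw[blue,very thick] (3,1)--(3,0.5)--(6,0.5)--(6,1);
\draw[blue,very thick] (2,1)--(2,0.2)--(6,0.2)--(6,-1);
\draw[red,very thick] (1,1)--(1,-0.2)--(5,-0.2)--(5,-1);
\draw[red,very thick] (1,-1)--(1,-0.5)--(4,-0.5)--(4,-1);
\draw[blue,very thick] (2,-1)--(2,-0.75)--(3,-0.75)--(3,-1);
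\end{scope}
\end{tikzpicture}
\caption{Rewiring six strands of $\gamma_1$ (red) and $\gamma_2$ (blue) inside a box (gray). The outer arcs do not change, and each color remains a single closed curve.}
\label{fig:rewire}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
Let $x_1<\dots<x_m$ be the crossings, where we may assume $m\ge1$. Fix a closed subsegment of $S$ that has them and $Q$ in its interior. All changes will take place in a thin box around it. Let $\delta>0$ be tiny.

We sweep from left to right. After step $j$, the crossings $x_1,\dots,x_j$ have been replaced by a \emph{bundle} of at most six crossings within distance $\delta$ of $x_j$, and the later crossings are untouched. For $j=1$ there is nothing to do. In step $j+1$, we slide the bundle to just left of $x_{j+1}$ and add $x_{j+1}$ to it. If it now has seven crossings, we apply Lemma~\ref{lem:rewire} to the segment $[x_{j+1}-\delta,x_{j+1}+\delta]$. The step costs at most $12(x_{j+1}-x_j)+\Oh(\delta)$.

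Finally, we slide the bundle onto points of $Q$, at cost at most $12|S|$. The total is at most $24|S|+\Oh(m\delta)$, which is below $25|S|$ for small $\delta$.
\end{proof}

\section{Euclidean Bicolored Noncrossing Traveling Salesman Tours}\label{sec:tours}

\thmTours*

This is kind (T) of the following statement, which we prove for all three kinds together.

\begin{theorem}\label{thm:main}
For an instance of kind \textup{(T)}, \textup{(S)} or \textup{(N)}, a randomized algorithm computes in time $2^{\Oh(1/\eps)}n\polylog(n)$ a number that is always at least $\opt$ and, with probability at least $1/2$, at most $(1+\eps)\opt$.
\end{theorem}

\subsection{Our Structure Theorem}

Fix an integer $r\ge2$, and put $s=\lceil\log\log L\rceil$ and $\eta=2^{-r-s}/r$. Identify a cut $F$ of length $\ell$ with the interval $(0,\ell)$, and put $u=\ell/r$. For $0\le i<r$, \emph{slot} $i$ is the interval $[iu,(i+1)u)$. A \emph{portal} is an interval $(q,q+\eta)$ in $F$, where $q$ is a multiple of $\eta$. Its \emph{gates} are the six points $q+\eta/7,\dots,q+6\eta/7$. The \emph{end portals} are $(0,\eta)$ and $(\ell-\eta,\ell)$.

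\begin{definition}[Portal sets]\label{def:portals}
Choose any slots $i_1<\dots<i_k$, possibly none. Let $i_0=-s$ and $g_j=i_j-i_{j-1}$. In each slot $i_j$, choose a multiple $q_j$ of $u2^{-g_j}$. The portals starting at $q_1,\dots,q_k$, together with the two end portals, form a \emph{portal set} of $F$.

A pair is \emph{portal-respecting} if each polygon lies in the interior of a root and, for every cut, all its crossings are gates of one portal set of that cut.
\end{definition}

The $g_j$ add up to less than $r+s$. In particular, each $q_j$ is a multiple of $\eta$. There are $2^r$ choices for the slots and then $2^{g_j}$ choices for each $q_j$. Hence
\begin{equation}\label{eq:count}
\text{a cut has at most $2^{2r+s}\le2\cdot4^r\log L$ portal sets, each with at most $6(r+2)$ gates.}
\end{equation}

\begin{theorem}[Structure Theorem]\label{thm:struct}
Let $\Gamma$ be a feasible pair. With probability at least $3/4-2\wt(\Gamma)/L$ over the choice of $\mathbf a$, there is a feasible portal-respecting pair of length at most $(1+\Oh(1/r))\wt(\Gamma)+\Oh(n)$.
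\end{theorem}

\begin{proof}
Almost surely, no terminal and no vertex of $\Gamma$ lies on a line of the unit grid, and $\Gamma$ crosses these lines at no multiple of $\eta$. An edge of length $t$ meets the grid of side length $L$ with probability at most $2t/L$. If no edge meets it, then each polygon lies in the interior of a root, since it has a terminal on it or inside it.

\emph{Construction.}
For each cut $F$, let $i_1<\dots<i_k$ be the slots in which the original pair $\Gamma$ crosses $F$. Let $y_j$ and $z_j$ be the first and last crossing in slot $i_j$. Round $y_j$ down to a multiple $q_j$ of $u2^{-g_j}$. This defines a portal set. Let $S_j$ be the part of $(q_j,z_j+\eta)$ in slot $i_j$. It contains the portal at $q_j$ and all original crossings of the slot.

We process the cuts from the roots downwards. For the cut $F$, we apply Lemma~\ref{lem:patch} to each $S_j$ with the gates of the portal at $q_j$. Then we apply it to each end portal with its own gates. We take all boxes thinner than $\eta$, free of terminals, and inside the cell that $F$ halves. So the pair remains feasible.

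Apart from $F$, these boxes meet only cuts of descendants. They meet those only in their end portals, because cells have integer corners. Hence, when the turn of a cut comes, its crossings outside the end portals are the original ones. After its turn, all its crossings are gates of its portal set, and they never change again. The final pair is thus portal-respecting.

Let $W$ be the sum of $z_j-q_j$ over all cuts and all $j$. The length has grown by at most
\[
25W+\Oh(r\eta\cdot n\log L)=25W+\Oh(n).
\]
By Markov's inequality, it remains to show that $\mathbb E[W]=\Oh(\wt(\Gamma)/r)$.

\emph{Charging.}
Let $x$ be a crossing of $\Gamma$ with a horizontal or vertical line. As in~\cite{KNW}, its \emph{proximity} $\pro(x)$ is the distance to the previous crossing on that line, or $\infty$ if there is none. Put
\[
c_u(x)=\min\Bigl\{\pro(x),\frac{u^2}{\pro(x)}\Bigr\}+\frac{u}{\log L}.
\]
On each cut, the lengths $z_j-q_j$ are paid for by the charges $c_u(x)$ of its crossings:
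\begin{itemize}[nosep]
\item A crossing $x$ that is not the first in its slot has $\pro(x)<u$. So $c_u(x)\ge\pro(x)$, and these crossings pay for $z_j-y_j$.
\item For $j\ge2$, we have $z_{j-1}<q_j$ and $\pro(y_j)=y_j-z_{j-1}<(g_j+1)u$. So $y_j-q_j$ is less than $\pro(y_j)$, and also less than $u2^{-g_j}\le u/(g_j+1)<u^2/\pro(y_j)$.
\item For $j=1$, we have $y_1-q_1<u2^{-s}\le u/\log L$.
\end{itemize}

The cuts of length $\ell$ are disjoint and lie on a uniformly shifted grid of side length $\ell/2$. Therefore
\[
\mathbb E[W]\le\int\sum_{x\in\Gamma\cap h}\ \sum_{\ell}\frac2\ell\,c_{\ell/r}(x)\;dh,
\]
where $h$ ranges over all horizontal and all vertical lines, parametrized by their offsets. The values $u=\ell/r$ form a geometric progression with ratio $2$ and $1+\log L$ terms. Splitting it at $\pro(x)$, we get
\[
\sum_{\ell}\frac2\ell\,c_{\ell/r}(x)=\frac2r\sum_u\Bigl(\min\Bigl\{\frac{\pro(x)}u,\frac u{\pro(x)}\Bigr\}+\frac1{\log L}\Bigr)\le\frac2r(2+2+2).
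\]
Finally, $\int|\Gamma\cap h|\,dh$ is the sum of the widths and heights of the edges, which is at most $2\wt(\Gamma)$. So $\mathbb E[W]\le24\wt(\Gamma)/r$.
\end{proof}

\subsection{EPTAS for Noncrossing Euclidean Tours}

\paragraph*{Repair}
It is enough to serve each terminal approximately.

\begin{lemma}\label{lem:repair}
Let $\Gamma$ be a pair such that every terminal is at distance less than $d$ from some point of a type allowed for that terminal. Then $\opt\le\wt(\Gamma)+40nd$.
\end{lemma}

\begin{proof}
The hypothesis survives small perturbations of $\Gamma$, so assume that no terminal is collinear with an edge. For each terminal $p$, pick a point $p'$ as in the hypothesis. There is a whole disc or a piece of an edge to pick from. So we can pick these points in general position, and no segment $p'p$ contains another terminal or picked point.

We treat the terminals one by one. Apply Lemma~\ref{lem:patch} to the open segment from $p'$ to $p$, with any six points. At most six crossings remain on it, and there may be one more at $p'$. Extend the segment slightly at both ends. Slide the crossing at $p'$, if there is one, to $p$, and slide the others to just beyond $p$.

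Walking from the start of the extended segment, we now reach $p$ exactly as we reached $p'$ before. So $p$ has the type that $p'$ had. The boxes are thin enough to avoid all other terminals and picked points, whose types therefore stay the same. The cost per terminal is at most $25d+7\cdot2d=39d$, which leaves room for the initial perturbation.
\end{proof}

\paragraph*{Scaling}
Let $A_i$ be the nonempty set of terminals that must lie on or inside $\gamma_i$. Let $D$ be the longest side of the bounding boxes of $A_1$ and $A_2$. Clearly $D\le\opt$.

For an upper bound, draw $\gamma_i$ as a tiny triangle around a terminal of $A_i$. For kind (N), use two nested triangles around one terminal of $A_1\subseteq A_2$. Terminals outside $A_1\cup A_2$ already have the allowed type $(\tout,\tout)$. So Lemma~\ref{lem:repair} applies with any $d>\sqrt2D$. If $D=0$, then $\opt=0$, and we return $0$. Otherwise $\opt\le80nD$.

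Let $r=\lceil1/\eps\rceil$, and scale the instance so that $D=rn$. Then
\begin{equation}\label{eq:scale}
rn\le\opt\le80rn^2.
\end{equation}
Let $L$ be the smallest power of two that is at least $2000rn^2$, and build the dissection.

\paragraph*{Subproblems}
A \emph{picture} in a cell $C$ consists of finitely many disjoint simple polygonal arcs and loops in $C$, each of color $1$ or $2$, and a label from $\{\tin,\tout\}^2$ for each face. We require the following.
\begin{enumerate}[label=(\roman*),nosep]
\item Arcs meet the border of $C$ exactly in their endpoints, and loops avoid it. A loop is the only curve of its color.
\item The labels on the two sides of a curve of color $i$ differ exactly in entry $i$. Thus the labels give every point of $C$ a type, with $t_i=\ton$ on the curves of color $i$.
\item The curves avoid the border of the root. They meet each cut only in gates of one portal set of that cut, and they cross there if the cut is inside $C$.
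\item Every leaf within $C$ contains, for each of its terminals, a point of a type allowed for it.
\end{enumerate}
The \emph{state} of a picture records the colored endpoints of the arcs, the matching that the arcs form on them, the colors that have a loop, and the label at the lower left corner. The state determines the labels along the whole border of $C$.

By~\eqref{eq:count}, there are $2^{\Oh(r)}\log L$ choices for the colored endpoints on each side. There are at most $2^m$ noncrossing perfect matchings on $m$ points of the border. So we can list $2^{\Oh(r)}\log^4L$ candidates that include all states of $C$. For each candidate $\sigma$, we compute the infimum $T[C,\sigma]$ of the lengths of pictures in $C$ with state $\sigma$. It is $\infty$ if there is no such picture.

\paragraph*{Base Case}
Let $C$ be a leaf. Each arc is at least as long as the chord between its endpoints. Conversely, a noncrossing matching can be drawn with straight chords, bent slightly where they would run along a side, and loops can be arbitrarily short.

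Condition (iv) depends only on which types occur in $C$. This is determined by the state and by the faces in which the at most two loops are placed, one possibly inside the other. We try all these placements. If one of them gives a picture, then $T[C,\sigma]$ is the total length of the chords. Otherwise it is $\infty$.

\paragraph*{Algorithm}
A picture in a non-leaf cell $C$ splits along the cut into pictures in the two children. Conversely, pictures in the children glue to a picture in $C$ exactly when their colored endpoints and labels agree along the cut and the union satisfies (i) and (iii). Whether this happens, and the resulting state, can be read off from the two states by following the matchings. So $T[C,\sigma]$ is the least sum of two entries of the children whose states glue to $\sigma$. We fill the table from the leaves upwards.

At the end, we choose one state with label $(\tout,\tout)$ for each root, such that each color has a loop in exactly one root. Let $X$ be the least possible sum of their entries. It is found by scanning the roots and remembering which colors have been used. We return $X+80n$, scaled back.

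\paragraph*{Analysis}
There are $\Oh(n\log L)$ cells, and each takes $2^{\Oh(r)}\polylog(L)$ time. Since $\log L=\Oh(\log r+\log n)$, the running time is $2^{\Oh(1/\eps)}n\polylog(n)$.

Any choice of pictures in the last step forms a pair. By (ii), their labels give the true types. Leaves with terminals are unit squares, so by (iv), Lemma~\ref{lem:repair} applies with $d=2$. Hence $\opt\le X+80n$ for every shift.

Conversely, fix a feasible pair $\Gamma$ of length at most $(1+1/r)\opt$. By~\eqref{eq:scale}, we have $2\wt(\Gamma)/L\le0.16$. So, with probability at least $0.59$, Theorem~\ref{thm:struct} provides a feasible portal-respecting pair. Its restrictions to the roots are pictures considered in the last step. Using $n\le\opt/r$, we obtain
\[
X+80n\le(1+\Oh(1/r))\opt+\Oh(n)=(1+\Oh(\eps))\opt.
\]
Dividing $\eps$ by a constant completes the proof of Theorems~\ref{thm:main} and~\ref{thm:tours}.\qed

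\begin{remark}
The algorithm sees the shift only through the unit squares that contain the terminals. Rounding both coordinates of $\mathbf a$ down to multiples of $1/(100n)$ changes these squares with probability at most $0.02$. So it suffices to sample from polynomially many shifts. Trying all of them gives a deterministic algorithm with running time $2^{\Oh(1/\eps)}n^{\Oh(1)}$.
\end{remark}

\section{Red-Blue-Green Separation}\label{sec:sep}

\thmSep*

\begin{proof}
Consider the three regions of a pair. If neither polygon encloses the other, their types are the three listed in (S). Otherwise, calling the inner polygon $\gamma_1$, they are the three listed in (N). There are six ways to assign the color classes to the three types, which gives twelve instances in all. Up to the order of its polygons, a pair separates the colors exactly when it is feasible for one of them.

We run the algorithm of Theorem~\ref{thm:main} on all twelve instances and return the smallest value. It is never below the optimum. It is within a factor $1+\eps$ whenever the run on a best instance succeeds.
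\end{proof}

The optimum is the same if terminals may also lie on the boundary of their region, by Lemma~\ref{lem:repair} with $d\to0$.

\end{document}
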